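\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\codim}{\operatorname{codim}}

\title[Linear operators, arc length and global diffeomorphisms]{Surjectivity of linear operators, arc length and global diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braun, Dias and Venato-Santos showed that a $C^\infty$ semialgebraic local diffeomorphism of $\R^n$, proper off a set of codimension at least $2$, is bijective exactly when $n-1$ of its Jacobian operators are surjective.
We give a short elementary proof, based on solving one equation per operator, the equation for arc length along its integral curves.
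The proof needs no foliation theory and no characterization of surjective vector fields, and it extends to mappings that are not semialgebraic.
An example shows that $n-2$ operators do not suffice when $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $C^\infty$ mapping $F=(f_1,\ldots,f_n):\R^n\to\R^n$ with Jacobian determinant $J(F)$.
It is called \emph{proper at $y\in\R^n$} when $F^{-1}(\overline V)$ is compact for some neighborhood $V$ of $y$.
The points where this fails form a closed set $S_F$, the \emph{non-properness set}, which is semialgebraic whenever $F$ is, see \cite[Theorem 6.4]{J}.
To each index $i\in\{1,\ldots,n\}$ corresponds a linear operator on $C^\infty(\R^n)$,
\[
\Delta_i^F(g)=J(f_1,\ldots,f_{i-1},g,f_{i+1},\ldots,f_n).
\]

Both objects come from work on the Jacobian conjecture.
Stein \cite{St}, and Krasi\'nski and Spodzieja \cite{KS}, related the invertibility of a complex polynomial mapping to the ranges of the operators $\Delta_i^F$.
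Jelonek \cite{J} conjectured that a polynomial local diffeomorphism of $\R^n$ with $\codim S_F\geq2$ is bijective, and showed that this statement in $\R^{2n}$ implies the Jacobian conjecture in $\C^n$.
Braun, Dias and Venato-Santos combined the two kinds of hypotheses as follows.

\begin{theorem}[Theorem 1.3 of \cite{BDV}]\label{t:main}
Suppose that $F:\R^n\to\R^n$ is $C^\infty$ and semialgebraic, that $J(F)$ has no zeros, and that $\codim S_F\geq2$.
Then $F$ is bijective if and only if at least $n-1$ of the operators $\Delta_1^F,\ldots,\Delta_n^F$ map $C^\infty(\R^n)$ onto itself.
\end{theorem}

Neither condition gives bijectivity by itself.
There is a non-injective semialgebraic local diffeomorphism of $\R^3$ with two surjective operators \cite[Example 3.1]{BDV}.
On the other hand, Alp\"oge's recent counterexample to the Jacobian conjecture in $\C^3$, see \cite{Gao}, disproves Jelonek's conjecture in $\R^6$.

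The proof in \cite{BDV}, the only one we know of, studies the surfaces on which $n-2$ components of $F$ are constant.
It combines the Duistermaat--H\"ormander characterization of surjective vector fields \cite[Theorem 6.4.2]{DH} with an analysis of paths having the fewest tangencies to a foliation, and then applies a fibration criterion from \cite{TZ}, to show that these surfaces are planes.
Bijectivity is then supplied by a theorem of Fernandes, Maquera and Venato-Santos \cite{FMS}.

The aim of this paper is to prove Theorem \ref{t:main} directly, without any of these steps.
The argument gives a more general result.
Let $\pi_j:\R^n\to\R^{n-1}$ be the projection that deletes the $j$-th coordinate.

\begin{theorem}\label{t:general}
Suppose that $F:\R^n\to\R^n$ is $C^\infty$, that $J(F)$ has no zeros, and that $\pi_j(S_F)$ has empty interior in $\R^{n-1}$ for $j=1,\ldots,n$.
If $n-1$ of the operators $\Delta_i^F$ are surjective, then $F$ is bijective.
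If $F$ is bijective, then all $n$ of them are surjective.
\end{theorem}

The condition on $S_F$ holds, for instance, when its $(n-1)$-dimensional Hausdorff measure is zero.

The idea is the following.
If $\Delta_i^F$ is surjective, a single smooth function on $\R^n$ measures arc length along all the lifts by $F$ of lines parallel to the $i$-th axis.
Hence properness at the two ends of a segment in this direction forces properness at its midpoint.
A nonempty $S_F$ with this property in $n-1$ directions must contain an open piece of a hyperplane, which the hypothesis forbids.

\begin{remark}
Several ingredients are classical.
Estimating the length of lifted segments goes back to Hadamard, see \cite{Pl}.
Our inequality \eqref{e:length} is an explicit form of the necessity of the convexity condition in \cite[Theorem 6.4.2]{DH}, which is the starting point of \cite{BDV}.
The plan of showing that $S_F$ is empty is also that of \cite{FMS}.
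The easy implication, from bijectivity to surjectivity of the operators, is proved as in \cite{BDV}.
What differs from these works is the passage from the operators to $S_F=\emptyset$ through the midpoint property, Lemma \ref{l:mid}.
\end{remark}

Section \ref{s:2} contains the proofs.
In Section \ref{s:3} we show that the number $n-1$ is optimal for $n\geq3$.

\section{Proof of theorems \ref{t:main} and \ref{t:general}}\label{s:2}

Apart from basic facts on ordinary differential equations and on semialgebraic dimension, we use only Hadamard's theorem: \emph{a proper local diffeomorphism $\R^n\to\R^n$ is bijective}, since it is a covering of a simply connected space, see \cite{Go}.

Throughout this section $F:\R^n\to\R^n$ is $C^\infty$ and $J(F)$ has no zeros.
A compact set disjoint from $S_F$ has compact preimage, because it is covered by finitely many neighborhoods $V$ with $F^{-1}(\overline V)$ compact.

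Let $e_1,\ldots,e_n$ be the standard basis of $\R^n$, and let $|\cdot|$ be the Euclidean norm.
The vector field $X_i(x)=DF(x)^{-1}e_i$ is smooth and has no zeros, so $|X_i|\in C^\infty(\R^n)$.
For every $g\in C^\infty(\R^n)$ we have
\begin{equation}\label{e:field}
\Delta_i^F(g)=J(F)\,(Dg\cdot X_i).
\end{equation}
Indeed, multiplying $D(f_1,\ldots,f_{i-1},g,f_{i+1},\ldots,f_n)$ on the right by $(DF)^{-1}$ gives the identity matrix with its $i$-th row replaced by $Dg\,(DF)^{-1}$, and the determinant of this matrix is $Dg\cdot X_i$.

\begin{lemma}\label{l:mid}
Assume that $\Delta_i^F$ is surjective and that $\pi_i(S_F)$ has empty interior.
Let $y\in\R^n$ and $t\in\R$.
If $F$ is proper at $y-te_i$ and at $y+te_i$, then it is proper at $y$.
\end{lemma}

\begin{proof}
We may take $t>0$.
Choose $u\in C^\infty(\R^n)$ with $\Delta_i^F(u)=J(F)\,|X_i|$.
By \eqref{e:field},
\begin{equation}\label{e:arc}
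Du\cdot X_i=|X_i|.
\end{equation}
Choose an open ball $B$ centered at $y$, so small that
\[
K=F^{-1}(\overline B-te_i)\cup F^{-1}(\overline B+te_i)
\]
is compact, and choose $M>0$ such that $|z|\leq M$ and $|u(z)|\leq M$ for all $z\in K$.
It is enough to show that $|x|\leq3M$ for all $x\in F^{-1}(B)$, since then any smaller closed ball centered at $y$ has compact preimage.

The mapping $\pi_i\circ F$ is open and $\pi_i(S_F)$ has empty interior, so the points $x$ with $\pi_i(F(x))\notin\pi_i(S_F)$ are dense in the open set $F^{-1}(B)$.
It therefore suffices to prove the bound for such a point $x$.
In this case the line $F(x)+\R e_i$ misses $S_F$.

Let $\gamma$ be the maximal integral curve of $X_i$ with $\gamma(0)=x$.
Since $DF\cdot X_i=e_i$, we have $F(\gamma(s))=F(x)+se_i$.
Thus, as long as $|s|\leq t$, the curve stays in the preimage of the segment $F(x)+[-t,t]e_i$.
This preimage is compact, so $\gamma$ is defined on all of $[-t,t]$.
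Moreover $\gamma(\pm t)\in K$, and $(u\circ\gamma)'=|\gamma'|$ by \eqref{e:arc}.
Hence
\begin{equation}\label{e:length}
|x-\gamma(-t)|\leq\int_{-t}^{t}|\gamma'(s)|\,ds=u(\gamma(t))-u(\gamma(-t))\leq2M,
\end{equation}
and so $|x|\leq3M$.
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{t:general}}]
Let $\Delta_i^F$ be surjective for every $i\neq k$, and suppose that there is a point $y\in S_F$.
Put
\[
H=\{v\in\R^n\mid v_k=0\},\qquad A=\{v\in H\mid y+v\in S_F\}.
\]
The set $A$ is closed.
It has empty interior in $H$, because $\pi_k$ maps $y+H$ homeomorphically onto $\R^{n-1}$ and $\pi_k(S_F)$ has empty interior.

Take any $v\in H$.
By Lemma \ref{l:mid}, if $z\in S_F$ and $i\neq k$, then at least one of the points $z\pm v_ie_i$ lies in $S_F$.
Starting at $y$ and making one such move for each $i\neq k$, we find signs $\varepsilon_i=\pm1$ such that $\sum_{i\neq k}\varepsilon_iv_ie_i\in A$.
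So $H$ is the union of the $2^{n-1}$ images of $A$ under sign changes of the coordinates.
This is impossible, as a finite union of closed sets with empty interior has empty interior.
Therefore $S_F=\emptyset$.
Thus $F$ is proper, and it is bijective by Hadamard's theorem.

Conversely, let $F$ be bijective, hence a diffeomorphism.
Given an index $i$ and $\psi\in C^\infty(\R^n)$, integration in the $i$-th variable gives $G\in C^\infty(\R^n)$ with $\partial_iG=(\psi/J(F))\circ F^{-1}$.
Then $D(G\circ F)\cdot X_i=(\partial_iG)\circ F=\psi/J(F)$, so $\Delta_i^F(G\circ F)=\psi$ by \eqref{e:field}.
\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{t:main}}]
A projection of a semialgebraic set is semialgebraic and has no larger dimension \cite[Theorems 2.2.1 and 2.8.8]{BCR}.
So each $\pi_j(S_F)$ has dimension at most $n-2$, and hence empty interior in $\R^{n-1}$.
Now Theorem \ref{t:general} applies.
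\end{proof}

\section{A semialgebraic example}\label{s:3}

The following example is not needed for the proofs.
It shows that for $n\geq3$ one cannot replace $n-1$ by $n-2$ in either theorem.

\begin{example}
Let $E(s)=s+\sqrt{1+s^2}$, an increasing semialgebraic diffeomorphism from $\R$ onto $(0,\infty)$, and define
\[
F(x)=\left(E(x_1)-\frac{x_2^2+x_3^2}{E(x_1)},\,x_2,\ldots,x_n\right).
\]
This mapping is $C^\infty$ and semialgebraic, and $J(F)=\partial_1f_1>0$.
For fixed $x_2,\ldots,x_n$, the increasing function $x_1\mapsto f_1(x)$ has range $(0,\infty)$ if $x_2=x_3=0$, and range $\R$ otherwise.
Hence $F$ is a diffeomorphism onto the complement of the closed set
\[
Z=\{y\in\R^n\mid y_1\leq0,\ y_2=y_3=0\}.
\]
In particular, $F$ is proper at every point outside $Z$.
It is not proper at the points of $Z$, since they lie in the closure of the image but not in the image.
So $S_F=Z$ has codimension $2$, and $F$ is not bijective.
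Nevertheless, the $n-2$ operators $\Delta_1^F=\partial_1$ and $\Delta_i^F=J(F)\,\partial_i$, $4\leq i\leq n$, are surjective.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, Berlin, 1998.

\bibitem{BDV} F. Braun, L.R.G. Dias and J. Venato-Santos, \emph{Surjectivity of linear operators and semialgebraic global diffeomorphisms}, arXiv:2110.01051 (2021).

\bibitem{DH} J.J. Duistermaat and L. H\"ormander, \emph{Fourier integral operators. II}, Acta Math. 128 (1972), 183--269.

\bibitem{FMS} A. Fernandes, C. Maquera and J. Venato-Santos, \emph{Jacobian conjecture and semi-algebraic maps}, Math. Proc. Cambridge Philos. Soc. 157 (2014), 221--229.

\bibitem{Gao} S. Gao, \emph{Counterexamples to the Jacobian conjecture in dimensions greater than two}, arXiv:2608.00222 (2026).

\bibitem{Go} W.B. Gordon, \emph{On the diffeomorphisms of Euclidean space}, Amer. Math. Monthly 79 (1972), 755--759.

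\bibitem{J} Z. Jelonek, \emph{Geometry of real polynomial mappings}, Math. Z. 239 (2002), 321--333.

\bibitem{KS} T. Krasi\'nski and S. Spodzieja, \emph{On linear differential operators related to the $n$-dimensional Jacobian conjecture}, Real algebraic geometry (Rennes, 1991), Lecture Notes in Math. 1524, Springer, Berlin, 1992, 308--315.

\bibitem{Pl} R. Plastock, \emph{Homeomorphisms between Banach spaces}, Trans. Amer. Math. Soc. 200 (1974), 169--183.

\bibitem{St} Y. Stein, \emph{On linear differential operators related to the Jacobian conjecture}, J. Pure Appl. Algebra 57 (1989), 175--186.

\bibitem{TZ} M. Tib\u{a}r and A. Zaharia, \emph{Asymptotic behaviour of families of real curves}, Manuscripta Math. 99 (1999), 383--393.

\end{thebibliography}

\end{document}
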